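\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LJ}{\mathbf{LJ}}
\newcommand{\CK}{\mathbf{CK}}
\newcommand{\IK}{\mathbf{IK}}
\newcommand{\To}{\Rightarrow}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Triv}{\mathrm{Triv}}

\begin{document}

\title{Universal Proof Theory: When Are All Admissible Rules Feasible?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine whether admissible rules can shorten proofs in the basic classical and intuitionistic modal logics. For $\mathsf{K}$, $\mathsf{CK}$, $\mathsf{CS4}$, the propositional lax logic and several related logics, we show that \emph{every} admissible rule is feasibly admissible, and that any number of its applications can be eliminated from a proof in polynomial time. Hence, all Frege systems for any one of these logics are polynomially equivalent, even if they contain non-derivable rules, and the known exponential lower bounds apply to all of its schematic calculi. The proof uses no description of the admissible rules. On the negative side, we present one rule that is admissible in $\mathsf{IK}$, $\mathsf{IKT}$, $\mathsf{IK4}$ and $\mathsf{IS4}$ and shortens proofs exponentially in each of them. Thus, the polynomial equivalence of Frege systems fails for these four logics. Both results are unconditional.
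\end{abstract}

\tableofcontents

\section{Introduction}

Universal proof theory studies all the proof systems of a given form at once \cite{AJ,IJ}. Most of its results concern the \emph{existence problem}, which asks whether a logic has a system of that form. This paper concerns its other basic question, the \emph{equivalence problem}, with polynomial simulation as the notion of equivalence. Suppose that a logic is presented by finitely many schematic rules in two different ways. Can one presentation have much shorter proofs than the other? A derivable rule is harmless, as a fixed derivation can replace each of its applications. However, a calculus may also contain rules that are merely \emph{admissible}, i.e., rules that lead from theorems to theorems without being derivable. The equivalence problem is therefore a problem about the cost of admissible rules. Let us first recall what is known about this cost.

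For classical propositional logic, Cook and Reckhow \cite{CR,Reckhow} proved that all Frege systems are polynomially equivalent. For the intuitionistic logic $\mathsf{IPC}$, Buss and Mints \cite{BM} and Buss and Pudl\'ak \cite{BP} showed that the disjunction property is feasible. Mints and Kojevnikov \cite{MK} extended this to Visser's rules, which form a basis for the admissible rules of $\mathsf{IPC}$ by a theorem of Iemhoff \cite{Iemhoff}, and deduced that all Frege systems for $\mathsf{IPC}$ are polynomially equivalent. Je\v{r}\'abek \cite{JFrege} did the same for a family of transitive modal logics, including $\mathsf{K4}$, $\mathsf{S4}$ and $\mathsf{GL}$, starting from the bases he had found in \cite{JAdm}. For intuitionistic modal logics, Akbar Tabatabai and Jalali \cite{AJ} proved the feasibility of Visser's rules in a large family of calculi that contains those for $\mathsf{CK}$ and $\mathsf{IK}$. Their theorem does not address the other admissible rules of these logics.

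The non-classical equivalence theorems above are proved by finding an explicit basis and treating its rules one by one. For the basic modal logic $\mathsf{K}$, this route is closed. The projective approximations behind the known bases do not exist in $\mathsf{K}$ \cite{JMargins}. Moreover, Pawlowski \cite{Paw} has recently shown that unification in $\mathsf{K}$ is undecidable. As non-admissibility is recursively enumerable, it follows that the admissible rules of $\mathsf{K}$ have no recursively enumerable basis. To our knowledge, the equivalence problem has remained open for $\mathsf{K}$, $\mathsf{CK}$ and $\mathsf{IK}$.

\subsubsection*{Our contribution}

We solve the problem for all three logics. On the positive side, let $L$ be one of
\[
\mathsf{K},\quad \mathsf{CK},\quad \mathsf{CK}_\Box,\quad \mathsf{CK}_\Box 4,\quad \mathsf{CK}_\Box T4,\quad \mathsf{CS4},\quad \mathsf{BLL},\quad \mathsf{PLL}.
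\]
We show that every admissible rule of $L$, with one or several conclusions, is feasibly admissible, and that the usual calculus for $L$ polynomially simulates each of its extensions by finitely many admissible rules (Theorem \ref{Main}). Consequently, the usual calculus is optimal among all sequent calculi and Frege systems for $L$, and the exponential lower bounds of Hrube\v{s} \cite{H07,H09} hold for all of these systems. The same proof covers the known cases of $\mathsf{IPC}$, $\mathsf{K4}$ and $\mathsf{S4}$.

On the negative side, we give a rule with one premise that is admissible in $\mathsf{IK}$, $\mathsf{IKT}$, $\mathsf{IK4}$ and $\mathsf{IS4}$. It has instances whose premises have proofs of size $n^{O(1)}$, while their conclusions require proofs of size $2^{\Omega(n^{1/4})}$ (Theorem \ref{Negative}). We know of no earlier separation of this kind for a standard modal or intermediate logic. Thus, $\mathsf{CK}$ and $\mathsf{IK}$, which behave alike with respect to Visser's rules, give opposite answers to the equivalence problem, and so do $\mathsf{CS4}$ and $\mathsf{IS4}$.

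The method for the positive result uses admissibility as a black box. From a proof of an instance of the premises, we build a \emph{new} substitution that also makes the premises provable. This substitution records only what unit propagation can extract from the given proof. Applying the admissibility of the rule to it, we learn that unit propagation has already extracted enough to reach a conclusion. The construction combines several earlier ideas. Unit propagation over the lines of a proof comes from \cite{BM,BP}. Our translation attaches an extra conjunct to every subformula, as does the translation in \cite{AJ}, which was inspired by the work of Hrube\v{s}. It also attaches a fixed disjunct, as in Friedman's translation \cite{Friedman}. The resulting substitution is the identity modulo a given formula, like Ghilardi's projective unifiers \cite{Ghilardi}, but it need not unify that formula. This freedom makes it available in $\mathsf{K}$.

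Section \ref{SecPrel} fixes the calculi and the terminology. Section \ref{SecTrans} constructs the new substitution, and Section \ref{SecMain} uses it to prove the positive result. The negative result is the subject of Section \ref{SecNeg}.

\section{Preliminaries}\label{SecPrel}

We work over the language $\mathcal{L}=\{\wedge,\vee,\to,\top,\bot,\Box,\Diamond\}$ and its fragments obtained by dropping one or both modalities. Systems are only compared over the same language. We write $\neg A$ for $A\to\bot$, and set $\bigwedge\varnothing=\top$ and $\bigvee\varnothing=\bot$. Operations on formulas are applied to sets, sequents and proofs elementwise. The size $|\cdot|$ of a syntactic object is its number of symbols, and \emph{feasible} means computable in polynomial time.

\subsection{Modal Logics and their Sequent Calculi}

By $\LJ$, we mean the usual intuitionistic sequent calculus. It has the axioms $\Gamma,A\To A$ and $\Gamma,\bot\To C$ and $\Gamma\To\top$, the left and right rules for $\wedge$, $\vee$ and $\to$, and the rules of weakening, contraction and cut. Antecedents are multisets and each succedent is one formula. Consider the rules
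\[
\frac{\Gamma\To A}{\Box\Gamma\To\Box A}\,(K_\Box)\qquad
\frac{\Gamma,A\To B}{\Box\Gamma,\Diamond A\To\Diamond B}\,(K_\Diamond)\qquad
\frac{\Gamma,A\To B}{\Gamma,\Diamond A\To\Diamond B}\,(\Diamond L)
\]
and the axioms
\begin{gather*}
(T_a)\ \ \Box A\To A\qquad (T_b)\ \ A\To\Diamond A\qquad (EM)\ \ \To A\vee\neg A\\
(4_a)\ \ \Box A\To\Box\Box A\qquad (4_b)\ \ \Diamond\Diamond A\To\Diamond A.
\end{gather*}

\begin{dfn}\label{Calculi}
Each of the following calculi is taken over the language with exactly the modalities that occur in its rules.
\begin{itemize}
\item The \emph{basic} calculi are $\CK=\LJ+\{K_\Box,K_\Diamond\}$, $\CK_\Box=\LJ+K_\Box$ and $\mathbf{K}=\CK_\Box+EM$.
\item The \emph{transitive} calculi are $\CK_\Box4=\CK_\Box+4_a$ and $\CK_\Box T4=\CK_\Box4+T_a$, their extensions $\mathbf{K4}$ and $\mathbf{S4}$ by $(EM)$, and $\mathbf{CS4}=\CK+\{T_a,T_b,4_a,4_b\}$.
\item The \emph{box-free} calculi are $\LJ$, $\mathbf{BLL}=\LJ+\Diamond L$ and $\mathbf{PLL}=\mathbf{BLL}+\{T_b,4_b\}$.
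\end{itemize}
\end{dfn}

The calculus $\IK$ extends $\CK$ by the axioms
\[
\To\neg\Diamond\bot,\qquad \To\Diamond(A\vee B)\to\Diamond A\vee\Diamond B,\qquad \To(\Diamond A\to\Box B)\to\Box(A\to B).
\]
For $X\subseteq\{T,4\}$, the calculus $\IK X$ also has both versions of the axioms in $X$. The logic of a calculus is written in sans-serif font, and $\mathsf{IS4}$ is $\mathsf{IK}T4$. A proof is a sequence of sequents, called its \emph{lines}. All these calculi are polynomially equivalent to the usual Hilbert-style systems. When a calculus $G$ is fixed, we say that $A$ is \emph{provable} if $G\vdash\ \To A$, that $A$ \emph{implies} $B$ if $G\vdash A\To B$, and that $A$ and $B$ are \emph{equivalent under} $\theta$ if $\theta$ implies $A\leftrightarrow B$.

We need modal semantics only in Section \ref{SecNeg}. A \emph{birelational model} is an intuitionistic Kripke model $(W,\le,V)$ with a binary relation $R$ such that:
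\begin{itemize}
\item[(F1)] if $w\le w'$ and $wRv$, then $w'Rv'$ for some $v'\ge v$;
\item[(F2)] if $wRv$ and $v\le v'$, then $w'Rv'$ for some $w'\ge w$.
\end{itemize}
Here, $w\vDash\Diamond A$ iff some $R$-successor of $w$ forces $A$, and $w\vDash\Box A$ iff all $R$-successors of all $w'\ge w$ force $A$. The logic $\mathsf{IK}X$ is sound and complete for the birelational models in which $R$ is reflexive if $T\in X$ and transitive if $4\in X$ \cite{FS,PS,Simpson}.

\subsection{Admissible Rules and Simulations}

\begin{dfn}
A \emph{formula rule} $\Sigma/\Delta$ is a pair of finite sets of formulas. It is \emph{admissible} in a logic $L$ if every substitution $\sigma$ with $\sigma\Sigma\subseteq L$ satisfies $\sigma\delta\in L$ for some $\delta\in\Delta$. It is \emph{feasibly admissible} in a calculus $G$ if a feasible algorithm, given $\sigma$ on the atoms of the rule and $G$-proofs of all the formulas in $\sigma\Sigma$, returns a $G$-proof of some formula in $\sigma\Delta$.
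\end{dfn}

For a set $\mathcal{R}$ of formula rules with exactly one conclusion each, $G+\mathcal{R}$ allows us to infer $\To\sigma\delta$ from the sequents $\To\sigma\gamma$, $\gamma\in\Sigma$, whenever $\Sigma/\delta$ is in $\mathcal{R}$.

A \emph{Frege system for} $L$ is a finite set of such rules whose theorems are exactly the members of $L$, and in which modus ponens and, if $\Box$ is present, necessitation are derivable. As in \cite{MK,JFrege}, its rules need not be derivable in the usual system. Following \cite{AJ}, a \emph{sequent calculus for} $L$ is any finite set of schematic sequent rules that proves $\Gamma\To\Lambda$ iff its \emph{interpretation} $\bigwedge\Gamma\to\bigvee\Lambda$ is in $L$. The rules may contain formulas, multiset variables for antecedents, possibly boxed, and separate multiset variables for succedents. The calculus is \emph{strong} if derivations of the instances of the usual rules can be found in it feasibly. A system \emph{p-simulates} another if proofs in the latter can be feasibly turned into proofs of the same formulas in the former, where sequents are identified with their interpretations. Two systems are \emph{p-equivalent} if each p-simulates the other.

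\subsection{Horn Proofs}

For a finite set $P$ of sequents, write $\Theta\vdash_P A$ if $A$ belongs to the least set that includes $\Theta$ and contains the succedent of a sequent in $P$ whenever it contains all the formulas in its antecedent. In other words, we read the sequents as Horn clauses and the formulas as unanalyzed atoms. The relation $\vdash_P$ is reflexive, monotone and transitive, and unit propagation decides it in polynomial time.

\begin{dfn}
A \emph{Horn proof} in $G$ is a finite sequence of sequents in which every line $\Gamma\To C$ is an axiom of $G$, or follows from earlier lines by a rule of $G$, or satisfies $\Gamma\vdash_{P'}C$ for the set $P'$ of earlier lines. The last case is called a \emph{Horn step}.
\end{dfn}

\begin{lem}\label{Expand}
If $G$ extends $\LJ$, a Horn proof in $G$ can be feasibly expanded to a $G$-proof containing all its lines.
\end{lem}
\begin{proof}
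For a Horn step $\Gamma\To C$, run unit propagation from $\Gamma$ over the earlier lines and derive $\Gamma\To B$ for every formula $B$ that is reached. If $B\in\Gamma$, this is an axiom. Otherwise, it follows by weakenings and cuts from an earlier line $\Pi\To B$ and the sequents $\Gamma\To A$, for $A\in\Pi$. Each step is expanded using only the original lines, so the polynomial costs of the steps simply add up.
\end{proof}

\section{From Proofs to Substitutions}\label{SecTrans}

In this section, we show how to use the admissibility of a rule about which nothing else is known. There are two ingredients. First, we define a translation that depends on a given proof and preserves the provability of its lines. Second, we show that on the formulas of the rule, this translation acts as a substitution. No complexity bounds are needed here, as our algorithm will never compute the translation.

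Throughout the section, fix a calculus $G$ from Definition \ref{Calculi}, a finite set $\Phi$ of formulas closed under subformulas, a substitution $\sigma$, and a Horn proof $P$ in $G$.

\subsection{The Translation and its Properties}

\begin{dfn}
A \emph{$\Phi$-clause} is a formula $\bigwedge c\to\alpha$, where $c\subseteq\Phi$ and $\alpha\in\Phi$. The \emph{trace} of $(P,\sigma)$ is the conjunction of all the $\Phi$-clauses $\bigwedge c\to\alpha$ such that $\sigma c\vdash_P\sigma\alpha$. A formula $\theta$ is \emph{stable} if it implies $\Box\theta$. In a box-free calculus, every formula counts as stable.
\end{dfn}

If $\theta$ is stable, then equivalence under $\theta$ is a congruence for all the connectives. For the modalities, this follows from $(K_\Box)$ and $(K_\Diamond)$, or from $(\Diamond L)$. For the rest of the section, fix a stable formula $\theta$ that implies the trace of $(P,\sigma)$.

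\begin{dfn}\label{Translation}
For any formula $A$, set
\[
[A]=\bigvee\Big\{\bigwedge c\ \Big|\ c\subseteq\Phi,\ \sigma c\vdash_P A\Big\},\qquad \ang{A}=\theta\to[A].
\]
Define $A^*$ and $A^\circ$ by simultaneous recursion:
\[
A^*=\ang{A}\wedge(\theta\vee A^\circ),
\]
\begin{itemize}
\item $A^\circ=A$, if $A$ is an atom, $\top$ or $\bot$;
\item $(A\star B)^\circ=A^*\star B^*$, for $\star\in\{\wedge,\vee,\to\}$;
\item $(\Box A)^\circ=\Box(A^*\wedge\ang{\Box A})$ if $G$ has $(4_a)$, and $(\Box A)^\circ=\Box A^*$ otherwise;
\item $(\Diamond A)^\circ=\Diamond\big(A^*\vee(\theta\wedge\ang{\Diamond A})\big)$ if $G$ has $(4_b)$, and $(\Diamond A)^\circ=\Diamond A^*$ otherwise.
\end{itemize}
\end{dfn}

Informally, at a world where $\theta$ holds, $A^*$ says that unit propagation derives $A$ from the $\sigma$-instances of the true members of $\Phi$. At the other worlds, the connectives recover their usual meaning. Note that $A^*$, $\ang{A}$ and $[A]$ are equivalent under $\theta$. Note also that each of our calculi with $(4_b)$ has $(T_b)$.

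\begin{lem}\label{Angles}
If $\Gamma\vdash_P C$, then $G\vdash\{\ang{B}\mid B\in\Gamma\}\To\ang{C}$.
\end{lem}
\begin{proof}
It is enough to show that $\bigwedge_{B\in\Gamma}[B]$ implies $[C]$. Choose a disjunct $\bigwedge c_B$ from each $[B]$ and let $c$ be the union of the sets $c_B$. Then $\sigma c\vdash_P B$ for all $B\in\Gamma$. Hence, $\sigma c\vdash_P C$, and $\bigwedge c$ is a disjunct of $[C]$. The claim follows by distributivity.
\end{proof}

\begin{lem}\label{Absorb}
Let $\Gamma\To C$ be a line of $P$, and obtain $\Gamma'$ by replacing each $B$ in $\Gamma$ by either $B^*$ or $B^\circ$. If $G\vdash\Gamma'\To\theta\vee C^\circ$, then $G\vdash\Gamma^*\To C^*$. In particular, it suffices to prove $\Gamma'\To C^\circ$ or $\Gamma'\To C^*$.
\end{lem}
\begin{proof}
As $B^*$ implies $\ang{B}$, Lemma \ref{Angles} gives $\Gamma^*\To\ang{C}$. As $B^*$ implies $\theta\vee B^\circ$, distributivity gives $\Gamma^*\To\theta\vee\bigwedge\Gamma'$, and hence $\Gamma^*\To\theta\vee C^\circ$.
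\end{proof}

\subsection{The Provability Preservation}

\begin{thm}\label{Preserve}
$G\vdash\Gamma^*\To C^*$, for every line $\Gamma\To C$ of $P$.
\end{thm}
\begin{proof}
We use induction on the position of the line. The translation itself always refers to the whole of $P$, so Lemmas \ref{Angles} and \ref{Absorb} apply to every line.

The identity axiom, the structural rules and cut commute with any map on formulas. So do Horn steps, which are combinations of them. Next, consider the axioms for $\top$ and $\bot$, the rules for $\wedge,\vee,\to$, and the modal rules of a calculus with neither $(4_a)$ nor $(4_b)$. Apply the same rule to the translated premises. In the result, each formula $B$ whose main connective is introduced by the rule appears as $B^\circ$, and each other formula appears as $B^*$. Lemma \ref{Absorb} completes these cases.

For $(EM)$, it suffices to prove $\theta\vee A^*\vee(\neg A)^*$. Use $(EM)$ for $\theta$ and for $A^*$, and note that $\neg\theta$ implies $\ang{\neg A}$, while $\neg A^*$ implies $(\neg A)^\circ=A^*\to\bot^*$.

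The modal rules and axioms of the calculi with $(4_a)$ or $(4_b)$ remain. In each case, we prove a sequent to which Lemma \ref{Absorb} applies. Abbreviate $A^*\wedge\ang{\Box A}$ by $A^-$ and $A^*\vee(\theta\wedge\ang{\Diamond A})$ by $A^+$, so that $(\Box A)^\circ=\Box A^-$ and $(\Diamond A)^\circ=\Diamond A^+$.
\begin{itemize}
\item $(K_\Box)$, with conclusion $\Box\Gamma\To\Box A$. The induction hypothesis and Lemma \ref{Angles} for the conclusion give $\Gamma^-\To A^-$. Apply $(K_\Box)$.
\item $(K_\Diamond)$, with conclusion $\Box\Gamma,\Diamond A\To\Diamond B$. We have $\Gamma^-,A^+\To B^+$, by the induction hypothesis for the first disjunct of $A^+$ and by Lemma \ref{Angles} for the second. Apply $(K_\Diamond)$.
\item $(\Diamond L)$. In the same way, we have $\Gamma^*,A^+\To B^+$. Apply $(\Diamond L)$.
\item $(T_a)$ and $(T_b)$. The same axioms give $\Box A^-\To A^*$ and $A^*\To\Diamond A^+$.
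\item $(4_a)$. The formula $\Box A^-$ implies $\Box(\ang{\Box A}\wedge\Box A^-)$ by $(4_a)$, and hence it implies $\Box(\Box A)^*$. By Lemma \ref{Angles} for the present line, $(\Box A)^*$ implies $\ang{\Box\Box A}$. Therefore, $(\Box A)^\circ$ implies $(\Box\Box A)^\circ$.
\item $(4_b)$. Both disjuncts of $(\Diamond A)^+$ imply $(\theta\wedge\ang{\Diamond A})\vee\Diamond A^+$, the first by definition and the second by Lemma \ref{Angles} for the present line. This formula implies $\Diamond A^+$ by $(T_b)$. Hence, $(\Diamond\Diamond A)^\circ$ implies $\Diamond\Diamond A^+$, which implies $(\Diamond A)^\circ$ by $(4_b)$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Commutation}

Define the substitution $\tau$ by $\tau q=(\sigma q)^*$, for every atom $q$.

\begin{lem}\label{Commute}
For every $\alpha\in\Phi$:
\begin{itemize}
\item[$(i)$] $\alpha$, $(\sigma\alpha)^*$ and $\tau\alpha$ are equivalent under $\theta$;
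\item[$(ii)$] $(\sigma\alpha)^*$ and $\tau\alpha$ are equivalent.
\end{itemize}
\end{lem}
\begin{proof}
For $(i)$, the choice $c=\{\alpha\}$ shows that $\alpha$ implies $[\sigma\alpha]$. Conversely, for every disjunct $\bigwedge c$ of $[\sigma\alpha]$, the clause $\bigwedge c\to\alpha$ is a conjunct of the trace, and so $\theta$ implies it. Hence, $\alpha$ and $(\sigma\alpha)^*$ are equivalent under $\theta$. In particular, so are $q$ and $\tau q$, for every atom $q\in\Phi$. As $\theta$ is stable, the same holds for $\alpha$ and $\tau\alpha$.

For $(ii)$, first note that by $(i)$,
\begin{equation}\label{eqAngle}
\ang{\sigma\alpha}\ \text{ is equivalent to }\ \theta\to\tau\alpha.
\end{equation}
We use induction on $\alpha$. For atoms, the claim is the definition of $\tau$. For any other $\alpha$, it is enough to show that $(\sigma\alpha)^\circ$ is equivalent to $\tau\alpha$. Indeed, by \eqref{eqAngle}, $(\sigma\alpha)^*$ is then equivalent to $(\theta\to\tau\alpha)\wedge(\theta\vee\tau\alpha)$, and hence to $\tau\alpha$.

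As $\sigma\alpha$ and $\alpha$ have the same main connective, the required equivalence is immediate from the induction hypothesis, except in two cases. If $\alpha=\Box\beta$ and $G$ has $(4_a)$, then by the induction hypothesis and \eqref{eqAngle}, $(\sigma\alpha)^\circ$ is equivalent to $\Box(\tau\beta\wedge(\theta\to\Box\tau\beta))$. This is equivalent to $\Box\tau\beta$ by $(4_a)$. If $\alpha=\Diamond\beta$ and $G$ has $(4_b)$, then $(\sigma\alpha)^\circ$ is equivalent to $\Diamond(\tau\beta\vee(\theta\wedge\Diamond\tau\beta))$. This is equivalent to $\Diamond\tau\beta$ by $(T_b)$ and $(4_b)$.
\end{proof}

\begin{thm}[Transfer]\label{Transfer}
Let $\Sigma/\Delta$ be admissible in the logic of $G$, where $\Sigma\cup\Delta\subseteq\Phi$. Suppose that $P$ contains the line $\To\sigma\gamma$ for every $\gamma\in\Sigma$. Then, every stable formula $\theta$ that implies the trace of $(P,\sigma)$ implies some $\delta\in\Delta$.
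\end{thm}
\begin{proof}
By Theorem \ref{Preserve} and Lemma \ref{Commute}$(ii)$, $\tau\gamma$ is provable for every $\gamma\in\Sigma$. By admissibility, $\tau\delta$ is provable for some $\delta\in\Delta$. By Lemma \ref{Commute}$(i)$, $\theta$ implies $\delta$.
\end{proof}

\section{Feasibility of All Admissible Rules}\label{SecMain}

For a fixed rule, there are only finitely many possible traces, and the $\sigma$-instance of the actual trace has a short proof. Our strategy is to choose one stable formula for each possible trace in advance, and to store the proofs that Theorem \ref{Transfer} provides. Two difficulties remain. First, in a basic calculus, the stable formula need not be derivable from the trace. Subsection \ref{SubStable} shows that the gap is a single application of L\"ob's rule $\Box p\to p\,/\,p$, and Subsection \ref{SubTrunc} provides the tool to remove it. Second, a proof may use the rule many times, so we cannot afford a polynomial blow-up at each use. Horn proofs will make the costs additive.

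\subsection{The Choice of Stable Formulas}\label{SubStable}

\begin{lem}\label{Stable}
Let $G$ be a calculus from Definition \ref{Calculi}, $\Phi$ a finite set closed under subformulas, and $e$ a conjunction of $\Phi$-clauses. There is a stable formula $\theta$ that implies $e$ and has the following property.
\begin{itemize}
\item[$(i)$] If $G$ is transitive or box-free, then $\To\theta$ is derivable from $\To e$.
\item[$(ii)$] If $G$ is basic, there is a formula $\lambda$ such that $G\vdash e,\Box\lambda\To\lambda$, and $\lambda$ implies every member of $\Phi$ that $\theta$ implies.
\end{itemize}
\end{lem}
\begin{proof}
For $(i)$, take $e\wedge\Box e$ in the transitive case and $e$ in the box-free case.

For $(ii)$, set $\theta_0=\bot$ and $\theta_{k+1}=e\wedge\Box\theta_k$. By induction, $\theta_k$ implies $\theta_{k+1}$. Hence, every $\theta_k$ is stable and implies $e$. Let $\lambda_k$ be the conjunction of the $\Phi$-clauses implied by $\theta_k$. These finite sets of clauses decrease with $k$, so we can fix $k$ with $\lambda_k=\lambda_{k+1}$. Take $\theta=\theta_k$ and $\lambda=\lambda_k$. If $\theta$ implies $\delta\in\Phi$, then $\top\to\delta$ is a conjunct of $\lambda$. It remains to prove $e,\Box\lambda\To\lambda$.

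Let $\dagger$ be the translation that fixes atoms and constants, commutes with $\wedge,\vee,\to$, and satisfies
\begin{align*}
(\Box A)^\dagger&=\bigvee\Big\{\bigwedge\Box c\ \Big|\ c\subseteq\Phi,\ G\vdash\theta,c\To A\Big\},\\
(\Diamond A)^\dagger&=\bigvee\Big\{\bigwedge\Box c\wedge\Diamond\beta\ \Big|\ c\subseteq\Phi,\ \beta\in\Phi,\ G\vdash\theta,c,\beta\To A\Big\}.
\end{align*}
This translation preserves provability in $G$. Indeed, it commutes with $(EM)$ and the rules of $\LJ$. For $(K_\Box)$ with a provable premise $\Gamma\To A$, choose a disjunct $\bigwedge\Box c_B$ of $(\Box B)^\dagger$ for each $B\in\Gamma$. The union $c$ of the sets $c_B$ satisfies $G\vdash\theta,c\To A$, so $\bigwedge\Box c$ is a disjunct of $(\Box A)^\dagger$. Distributivity gives the translated conclusion. The case of $(K_\Diamond)$ is the same, with the conjunct $\Diamond\beta$ carried along.

Next, $\alpha^\dagger$ and $\alpha$ are equivalent under $\Box\lambda$, for every $\alpha\in\Phi$. By induction, only modal formulas need attention. If $\Box\alpha\in\Phi$, then it is a disjunct of $(\Box\alpha)^\dagger$. Conversely, if $G\vdash\theta,c\To\alpha$, then $\bigwedge c\to\alpha$ is a conjunct of $\lambda$, and $(K_\Box)$ gives $\Box\lambda,\Box c\To\Box\alpha$. For $\Diamond\alpha\in\Phi$, take $c=\varnothing$ and $\beta=\alpha$ in one direction. In the other, use $(K_\Diamond)$ and the conjunct $\bigwedge(c\cup\{\beta\})\to\alpha$ of $\lambda$. The equivalence extends to propositional combinations of members of $\Phi$, and in particular to $e$ and $\lambda$.

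As $\lambda=\lambda_{k+1}$, we have $G\vdash e,\Box\theta\To\lambda$, and hence $G\vdash e^\dagger,(\Box\theta)^\dagger\To\lambda^\dagger$. The formula $(\Box\theta)^\dagger$ is provable, as $c=\varnothing$ gives it the disjunct $\top$. Therefore, $G\vdash e,\Box\lambda\To\lambda$.
\end{proof}

\subsection{The Truncations}\label{SubTrunc}

The familiar reason for the admissibility of L\"ob's rule in $\mathsf{K}$ is that a model can be cut off at a finite depth. We use the syntactic form of this operation. Let $t_k$ fix atoms and constants and commute with $\wedge,\vee,\to$, and set
\[
t_0(\Box A)=\top,\quad t_0(\Diamond A)=\bot,\quad t_{k+1}(\Box A)=\Box t_kA,\quad t_{k+1}(\Diamond A)=\Diamond t_kA.
\]
By induction on $A$, we have $|t_kA|\le|A|$ and $t_jt_kA=t_{\min(j,k)}A$. Moreover, $t_kA=A$ if the modal depth of $A$ is at most $k$.

\begin{dfn}
A Horn proof in a basic calculus is \emph{$d$-closed} if its set of lines is closed under $t_0,\dots,t_d$. In the other calculi, every Horn proof counts as $d$-closed.
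\end{dfn}

\begin{lem}\label{Trunc}
Let $G$ be basic and $P$ be a $d$-closed Horn proof. If the concatenation $P,Q$ is a Horn proof, then $P,t_0Q,\dots,t_dQ$ is a $d$-closed Horn proof, of size at most $|P|+(d+1)|Q|$.
\end{lem}
\begin{proof}
Let $S$ be a line of $Q$ and $k\le d$. If $S'$ precedes $S$ in $P,Q$ and $j\le k$, then $t_jS'$ precedes $t_kS$ in the new sequence. The map $t_k$ commutes with $(EM)$, the axioms and rules of $\LJ$, and Horn steps. Suppose that $S$ follows from $S'$ by a modal rule. If $k>0$, then $t_kS$ follows from $t_{k-1}S'$ by the same rule. If $k=0$, then $t_kS$ has $\top$ as its succedent or $\bot$ in its antecedent, so it is an axiom. Closure and the size bound follow from the properties of $t_k$ above.
\end{proof}

\subsection{The Main Theorem}

We first remove one application of a rule. The point of the next lemma is that the added size does not depend on $P$.

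\begin{lem}\label{Step}
Let $G$ be a calculus from Definition \ref{Calculi} and $\Sigma/\Delta$ be admissible in its logic. There are a polynomial $r$ and a feasible algorithm as follows. The input is a substitution $\sigma$, a number $d$ in unary that bounds the modal depths of the formulas in $\sigma\Delta$, and a $d$-closed Horn proof $P$ containing $\To\sigma\gamma$ for all $\gamma\in\Sigma$. The output is a $d$-closed Horn proof that extends $P$, contains $\To\sigma\delta$ for some $\delta\in\Delta$, and has size at most $|P|+r(|\sigma|+d)$.
\end{lem}
\begin{proof}
Let $\Phi$ be the set of subformulas of $\Sigma\cup\Delta$. For each of the finitely many conjunctions $e$ of a set of $\Phi$-clauses, fix $\theta_e$ and, in the basic case, $\lambda_e$ as in Lemma \ref{Stable}. Call $e$ \emph{successful} if $\theta_e$ implies some $\delta_e\in\Delta$. For each successful $e$, store $\delta_e$ and the following derivations from the assumption $\To e$:
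\begin{itemize}
\item a derivation of $\To\delta_e$, if $G$ is not basic;
\item derivations of $\Box\lambda_e\To\lambda_e$ and $\lambda_e\To\delta_e$, if $G$ is basic.
\end{itemize}
They exist by Lemma \ref{Stable}. This finite table depends only on $G$ and the rule.

The algorithm computes the trace $e$ of $(P,\sigma)$ by a constant number of unit propagations. By Theorem \ref{Transfer}, $e$ is successful. The algorithm then forms a sequence $Q$. It starts with the lines $\sigma c\To\sigma\alpha$ for the clauses of the trace, which are Horn steps over $P$. From these, it derives $\To\sigma e$ by the $\sigma$-instance of a fixed $\LJ$-derivation, and it appends the $\sigma$-instances of the stored derivations. So far, $|Q|=O(|\sigma|+1)$. If $G$ is not basic, the output is $P,Q$.

If $G$ is basic, put $B=\sigma\lambda_e$, so that $Q$ contains $\Box B\To B$ and $B\To\sigma\delta_e$. Extend $Q$ by derivations of $\Box^j\bot\To B$, for $j=0,\dots,d+1$. The first is an axiom, and each of the others follows from its predecessor by $(K_\Box)$ and a cut with $\Box B\To B$. Another cut gives $\Box^{d+1}\bot\To\sigma\delta_e$. By Lemma \ref{Trunc}, we obtain a $d$-closed extension of $P$ containing
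\[
t_d(\Box^{d+1}\bot\To\sigma\delta_e)\ =\ (\Box^d\top\To\sigma\delta_e).
\]
Finally, derive $\To\Box^d\top$ by $d$ applications of $(K_\Box)$, cut to get $\To\sigma\delta_e$, and apply Lemma \ref{Trunc} to these new lines. The line $\To\sigma\delta_e$ survives, as $t_d$ fixes it. The total added size is polynomial in $|\sigma|+d$.
\end{proof}

\begin{thm}\label{Main}
Let $G$ be any calculus from Definition \ref{Calculi}, such as $\mathbf{K}$, $\CK$, $\mathbf{CS4}$ or $\mathbf{PLL}$, and let $L$ be its logic.
\begin{itemize}
\item[$(i)$] Every formula rule admissible in $L$ is feasibly admissible in $G$.
\item[$(ii)$] $G$ p-simulates $G+\mathcal{R}$, for every finite set $\mathcal{R}$ of single-conclusion formula rules admissible in $L$.
\end{itemize}
\end{thm}
\begin{proof}
For $(ii)$, let $\pi$ be a proof in $G+\mathcal{R}$ and set $d=|\pi|$. We read $\pi$ line by line and maintain a $d$-closed Horn proof $P$ in $G$ that contains all the lines read so far. Initially, $P$ is empty. If the next line is an axiom or is obtained by a rule of $G$, we append it, using Lemma \ref{Trunc} in the basic case. Note that $t_d$ fixes this line. If it is obtained by a rule in $\mathcal{R}$, we use Lemma \ref{Step}. The substitution involved has size $O(|\pi|)$.

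There are at most $|\pi|$ stages, and each adds $|\pi|^{O(1)}$ symbols, regardless of the current size of $P$. Hence, $P$ has polynomial size throughout, and every stage takes polynomial time. At the end, we apply Lemma \ref{Expand} once.

For $(i)$, choose $d$ to bound the sizes of the given proofs and of $\sigma\Delta$. Turn the given proofs into one $d$-closed Horn proof as above, and apply Lemmas \ref{Step} and \ref{Expand}.
\end{proof}

\begin{rem}
Admissibility is used only to guarantee that the trace is found in the table. This explains why the theorem is compatible with the undecidability of admissibility in $\mathsf{K}$. The same algorithm can be run for a non-admissible rule, and it then fails on some input.
\end{rem}

The theorem has two kinds of applications. The first settles the equivalence problem.

\begin{cor}[Positive application]\label{Equivalence}
Let $G$ and $L$ be as in Theorem \ref{Main}. Then, $G$ p-simulates every Frege system and every sequent calculus for $L$. Consequently, all Frege systems and all strong sequent calculi for $L$ are p-equivalent.
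\end{cor}
\begin{proof}
The rules of a Frege system for $L$ are admissible in $L$, so Theorem \ref{Main} applies directly. Let $H$ be a sequent calculus for $L$. In each rule of $H$, replace the multiset variables by fresh atoms and the sequents by their interpretations. The resulting formula rule is admissible in $L$, since its instances come from the instances of the original rule with singleton multisets. Call the set of these rules $\mathcal{R}$.

Given any inference in $H$, substitute for each fresh atom the conjunction of the corresponding antecedent multiset, or the disjunction of the corresponding succedent multiset. The formulas so obtained are equivalent to the interpretations of the sequents in the inference. The equivalences have feasibly constructible $G$-proofs, as they only rearrange conjunctions and disjunctions and distribute $\Box$ over $\wedge$. Thus, $G+\mathcal{R}$ p-simulates $H$, and so does $G$.

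Conversely, Frege systems and strong calculi p-simulate $G$, by replacing each inference with a derivation.
\end{proof}

The second says that no choice of rules avoids the known lower bounds.

\begin{cor}[Negative application]
Let $L$ be as in Theorem \ref{Main}. There are formulas $A_n\in L$ of size $n^{O(1)}$ that require proofs of size $2^{n^{\Omega(1)}}$ in every Frege system and every sequent calculus for $L$.
\end{cor}
\begin{proof}
Hrube\v{s} \cite{H07,H09} proved such bounds for the usual systems of $\mathsf{K}$, $\mathsf{K4}$, $\mathsf{S4}$ and $\mathsf{IPC}$. The bound for $\mathsf{IPC}$ passes to the remaining calculi of Definition \ref{Calculi}, as erasing the modalities turns their proofs into $\LJ$-proofs. Now, use Corollary \ref{Equivalence}.
\end{proof}

\section{An Infeasible Admissible Rule}\label{SecNeg}

The proof of Theorem \ref{Preserve} does not extend to $\IK$. For instance, $(A\vee B)^*$ need not imply $A^*\vee B^*$, which blocks the case of the distribution of $\Diamond$ over $\vee$. In this section, we show that Theorem \ref{Main} itself fails for $\IK$.

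The idea is as follows. The hard intuitionistic tautologies of Hrube\v{s} would be easy if we could reason about two incomparable worlds at once. An admissible rule can provide a new world that observes both of them through definable modalities. A rule has only finitely many atoms, so it can only state that the observation is faithful on these atoms. In $\IK$, however, faithfulness then spreads to all the propositional formulas built from them. It is therefore enough to write the hard tautologies with four atoms.

\subsection{The Rule and its Admissibility}

The rule uses the atoms $x,y$ and the atoms in $\mathcal{A}=\{a_1,\dots,a_4,b_1,b_2,b_3,c_2,c_3\}$. Let $\nu_0,\nu_1,\nu_2,\nu_3$ be the pairwise incompatible formulas $x\wedge y$, $x\wedge\neg y$, $\neg x\wedge y$, $\neg x\wedge\neg y$, and put $\kappa_j=\nu_j\wedge\Box\nu_j$. For $i\in\{1,2,3\}$, define
\begin{gather*}
\mu_i=\Diamond\kappa_i\wedge\bigwedge_{j\in\{1,2,3\}\setminus\{i\}}\neg\Diamond\kappa_j,\\
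\Diamond_iA=\Diamond(\mu_i\wedge\Diamond(\kappa_0\wedge A)),\qquad \Box_iA=\Box(\mu_i\to\Box(\kappa_0\to A)).
\end{gather*}
Moreover, set
\begin{gather*}
\Det=\bigwedge_{i=1}^3\Big(\Diamond_i\top\wedge\bigwedge_{j=1}^4(\Diamond_ia_j\to\Box_ia_j)\Big),\qquad
\Eq_i=\bigwedge_{j=1}^4(\Diamond_1a_j\leftrightarrow\Diamond_ia_j),\\
\Triv=\kappa_0\wedge\bigwedge_{a\in\mathcal{A}}\big((a\to\Box a)\wedge(\Diamond a\to a)\big).
\end{gather*}

\begin{dfn}
The rule $\rho$ is $\gamma/\delta$, where
\begin{align*}
\gamma&=\Det\wedge\Diamond_1b_1\wedge\Diamond_2b_2\wedge\Diamond_3b_3\to(\Eq_2\to\Diamond_2c_2)\vee(\Eq_3\to\Diamond_3c_3),\\
\delta&=\neg\kappa_1\vee\neg\kappa_2\vee\neg\kappa_3\vee\big(\Triv\wedge b_1\to(b_2\to c_2)\vee(b_3\to c_3)\big).
\end{align*}
\end{dfn}

\begin{lem}\label{Admissible}
The rule $\rho$ is admissible in $\mathsf{IK}X$, for every $X\subseteq\{T,4\}$.
\end{lem}
\begin{proof}
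Fix a substitution $\sigma$. In this proof, every formula of the rule stands for its $\sigma$-instance. Suppose that a model $M$ for $\mathsf{IK}X$ refutes $\delta$. We extend $M$ to a model that refutes $\gamma$.

For $i\in\{1,2,3\}$, the set $U_i$ of the worlds of $M$ that force $\kappa_i$ is a non-empty upset. There are also worlds $w_1$ and $w_2,w_3\ge w_1$ such that $w_1\vDash\Triv\wedge b_1$, while $w_i\vDash b_i$ and $w_i\nvDash c_i$ for $i=2,3$. Let $U=\{w\mid w\ge w_1\}$ and
\[
Z=\{(h;v_1,v_2,v_3)\in\{1,2,3\}\times U^3\mid v_h=v_1\}.
\]
Put $(h;\bar v)\le(h';\bar v')$ if $\bar v\le\bar v'$ coordinatewise and either $h=1$ or $h=h'$. The projections $\pi_i:Z\to U$, given by $\pi_i(h;\bar v)=v_i$, are monotone. Moreover, if $\pi_i(z)\le v$, then $v=\pi_i(z')$ for some $z'\ge z$. To get $z'$, raise the coordinate $i$ to $v$, and if $i\in\{1,h\}$, raise both of the coordinates $1$ and $h$.

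Add to $M$ the ordered set $Z$ and three more copies $\{z^i\mid z\in Z\}$ of it, for $i=1,2,3$, with no order relations between different parts. For all $z\in Z$, $i\in\{1,2,3\}$ and $u\in U_i$, add the edges
\[
z\,R\,z^i,\qquad z^i\,R\,\pi_i(z),\qquad z^i\,R\,u,\qquad z\,R\,u.
\]
Then, close $R$ under reflexivity and transitivity as $X$ requires. Each of the four kinds of edges satisfies (F1) and (F2), by the properties of $\pi_i$ and because $U_i$ is an upset. These conditions hold for the identity and are preserved by unions and compositions. Hence, we have a model for $\mathsf{IK}X$. The old worlds have no new successors in either relation, so they force the same formulas as before.

Call $v$ an \emph{$i$-target} of $z\in Z$ if $v\vDash\kappa_0$ and $zRmRv$ for some $m\vDash\mu_i$. We claim that $\pi_i(z)$ is an $i$-target of $z$, and that every $i$-target of $z$ agrees with $\pi_i(z)$ on $\mathcal{A}$. This follows from four observations.
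\begin{itemize}
\item No new world forces any $\kappa_j$, as it has $R$-successors that force two different formulas among $\nu_0,\dots,\nu_3$.
\item An old $R$-successor of $z^i$ either forces $\nu_i$, or is $\pi_i(z)$, or is an $R$-successor of $\pi_i(z)$. In the last two cases, it forces $\nu_0$ and agrees with $\pi_i(z)$ on $\mathcal{A}$, since $\pi_i(z)\vDash\Triv$.
\item Hence, $z^i\vDash\Diamond\kappa_j$ iff $j\in\{0,i\}$. As this holds for all $z$, we get $z^i\vDash\mu_j$ iff $j=i$. The world $z$ itself forces no $\mu_j$, as it sees $U_1$, $U_2$ and $U_3$.
\item Every old $R$-successor of $z$ forces some $\kappa_j$, so it cannot force both $\mu_i$ and $\Diamond\kappa_0$. Here we use that $\kappa_j$ passes to $R$-successors when $4\in X$.
\end{itemize}

Now, $z\vDash\Diamond_iA$ iff some $i$-target of $z$ forces $A$. By (F2), $z\vDash\Box_iA$ iff all the $i$-targets of all $z'\ge z$ force $A$. Therefore, for $a\in\mathcal{A}\cup\{\top\}$,
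\[
z\vDash\Diamond_ia\quad\text{iff}\quad\pi_i(z)\vDash a\quad\text{iff}\quad z\vDash\Box_ia.
\]
It follows that $z_1=(1;w_1,w_2,w_3)$ forces the antecedent of $\gamma$. For $h=2,3$, consider $z_h=(h;w_h,w_2,w_3)\ge z_1$. It forces $\Eq_h$, as $\pi_1$ and $\pi_h$ coincide above it. It does not force $\Diamond_hc_h$, as $w_h\nvDash c_h$. Hence, $z_1\nvDash\gamma$.
\end{proof}

\subsection{The Hard Instances}

We start from a negation-free form of the clique--coloring tautologies of Hrube\v{s} \cite{H09}; see also \cite{JSF}. Let $k=\lfloor\sqrt n\rfloor$. In the following formulas, $i,j$ range over the vertices $1,\dots,n$, the indices $u,v$ over $1,\dots,k+1$, and $l$ over the colors $1,\dots,k$. The atoms $p_{ij}=p_{ji}$ and $q_{ij}=q_{ji}$, for $i\ne j$, stand for non-edges and edges, respectively.
\begin{gather*}
B_1=\bigwedge_{i<j}(p_{ij}\vee q_{ij}),\qquad B_2=\bigwedge_u\bigvee_is_{ui},\qquad B_3=\bigwedge_i\bigvee_lr_{il},\\
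C_2=\bigvee_{u\ne v}\Big(\bigvee_i(s_{ui}\wedge s_{vi})\vee\bigvee_{i\ne j}(s_{ui}\wedge s_{vj}\wedge p_{ij})\Big),\qquad
C_3=\bigvee_l\bigvee_{i\ne j}(r_{il}\wedge r_{jl}\wedge q_{ij}).
\end{gather*}

\begin{lem}\label{PHP}
The sequent $B_1,B_2,B_3\To C_2\vee C_3$ has $\LJ$-proofs of size $n^{O(1)}$.
\end{lem}
\begin{proof}
Let $Y=\bigwedge_u\bigvee_lf_{ul}$ and $Y'=\bigvee_{u\ne v}\bigvee_l(f_{ul}\wedge f_{vl})$. By Buss \cite{Buss}, the pigeonhole principle $Y\to Y'$ has classical Frege proofs of polynomial size. A standard argument makes them intuitionistic. Apply Kolmogorov's double negation translation with $Y'$ in the role of $\bot$. For a formula $A$ built from atoms by $\wedge$ and $\vee$, the translation is equivalent to $(A\to Y')\to Y'$ by an $\LJ$-proof of polynomial size. Hence, we obtain $Y\To(Y'\to Y')\to Y'$, and so $Y\To Y'$.

Now, substitute $\bigvee_i(s_{ui}\wedge r_{il})$ for $f_{ul}$. Then, $B_2,B_3\To Y$ and $B_1,Y'\To C_2\vee C_3$ follow by polynomially many case distinctions. For the latter, assume $s_{ui}\wedge r_{il}$ and $s_{vj}\wedge r_{jl}$, where $u\neq v$. If $i=j$, we have $C_2$. Otherwise, $p_{ij}$ gives $C_2$ and $q_{ij}$ gives $C_3$.
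\end{proof}

Next, we reduce the number of atoms. Encodings of many intuitionistic atoms by a few are known, see \cite{Rybakov}. We give a simple one with the exact properties that we need.

\begin{lem}\label{Code}
For every $N$, there are propositional formulas $F_1,\dots,F_N$ in the atoms $a_1,\dots,a_4$, of size $N^{O(1)}$, such that:
\begin{itemize}
\item[$(i)$] for every $I\subseteq\{1,\dots,N\}$, some world of an intuitionistic Kripke model forces $F_i$ exactly for $i\in I$;
\item[$(ii)$] if $N\ge5$, each $F_i$ is an implication whose antecedent does not follow from $F_1,\dots,F_N$ in $\mathsf{IPC}$.
\end{itemize}
\end{lem}
\begin{proof}
For $N\le4$, take atoms. For $N\ge5$, let $m$ be least with $\binom m2\ge N$. Then, $4\le m<N$. Let $H_1,\dots,H_m$ be given by induction, and call $\{i\mid w\vDash H_i\}$ the \emph{type} of a world $w$. For each two-element set $S\subseteq\{1,\dots,m\}$, put
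\[
F_S=\bigwedge_{i\in S}H_i\to\bigvee_{i\notin S}H_i.
\]
A world $w$ forces $F_S$ iff no $w'\ge w$ has type $S$. By induction, for each $J\subseteq\{1,\dots,m\}$ there is a rooted model $M_J$ whose root has type $J$. All the types in $M_J$ include $J$.

Given a family $\mathcal{I}$ of two-element sets, put a new root, forcing no atoms, below disjoint copies of the models $M_J$, for all three-element $J$ and all two-element $J\notin\mathcal{I}$. As $m\ge4$, the new root has the empty type. Hence, it forces $F_S$ iff $S\in\mathcal{I}$, and it forces none of the antecedents. Any $N$ of the formulas $F_S$ therefore satisfy $(i)$ and $(ii)$. Their size $\ell(N)$ satisfies $\ell(N)\le m(\ell(m)+O(1))$, where $m\le\sqrt{2N}+2$. This gives $\ell(N)=O(N^2)$.
\end{proof}

Let $n\ge 4$ and let $N$ be the number of the atoms $p_{ij},q_{ij},s_{ui},r_{il}$. Write $\hat A$ for the result of replacing these atoms in $A$ by $F_1,\dots,F_N$, in a fixed order. Define $\sigma_n$ by $\sigma_nb_i=\hat B_i$ and $\sigma_nc_i=\hat C_i$, leaving $x,y,a_1,\dots,a_4$ unchanged.

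\subsection{The Upper Bound}

\begin{lem}\label{Upper}
The formula $\sigma_n\gamma$ has $\IK$-proofs of size $n^{O(1)}$.
\end{lem}
\begin{proof}
First, each pair $(\Box_i,\Diamond_i)$ obeys all the modal axioms and rules of $\IK$. Indeed, this property passes from $(\Box,\Diamond)$ to the pair $(\Box(C\to\cdot),\Diamond(C\wedge\cdot))$, and from two pairs to their composite. Only the last axiom needs a comment. For the first operation, $\Diamond(C\wedge A)\to\Box(C\to B)$ implies $\Box(C\wedge A\to(C\to B))$, and hence $\Box(C\to(A\to B))$. For the second, apply the axiom for the outer pair and then for the inner one. These derivations are fixed, so their instances have linear size.

For a propositional formula $A$ in $a_1,\dots,a_4$, let $A^i$ be the result of substituting $\Diamond_ia_j$ for each $a_j$. Reason under $\Det$. As we have $\Diamond_i\top$, we have $\Box_iA\to\Diamond_iA$. We prove
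\[
\Diamond_iA\to A^i\qquad\text{and}\qquad A^i\to\Box_iA
\]
by simultaneous induction on $A$. For atoms, use $\Det$. The cases of $\top$ and $\wedge$ use only $(K_\Box)$ and $(K_\Diamond)$ for the pair. The cases of $\bot$ and $\vee$ also use $\neg\Diamond_i\bot$ and the distribution of $\Diamond_i$ over $\vee$. For an implication, $\Diamond_i(A\to B)$ and $A^i$ give $\Box_iA$, then $\Diamond_iB$, and then $B^i$. Also, $A^i\to B^i$ gives $\Diamond_iA\to\Box_iB$, and hence $\Box_i(A\to B)$. Each step has a constant number of lines. Thus, $\Diamond_iA$ and $A^i$ are equivalent under $\Det$, by a proof of size $O(|A|^2)$.

It is now enough to give a short proof of
\begin{equation}\label{eqGoal}
\hat B_1^{\,1},\ \hat B_2^{\,2},\ \hat B_3^{\,3}\To(\Eq_2\to\hat C_2^{\,2})\vee(\Eq_3\to\hat C_3^{\,3}).
\end{equation}
Apply to the proof in Lemma \ref{PHP} the substitution $\eta$ defined by
\[
\eta s_{ui}=\hat s_{ui}^{\,2},\qquad \eta r_{il}=\hat r_{il}^{\,3},\qquad \eta p_{ij}=\Eq_2\to\hat p_{ij}^{\,2},\qquad \eta q_{ij}=\Eq_3\to\hat q_{ij}^{\,3}.
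\]
We have $\eta B_2=\hat B_2^{\,2}$ and $\eta B_3=\hat B_3^{\,3}$. By the propositional replacement of equivalents, $\hat p_{ij}^{\,1}$ implies $\eta p_{ij}$ and $\hat q_{ij}^{\,1}$ implies $\eta q_{ij}$. Hence, $\hat B_1^{\,1}$ implies $\eta B_1$. Finally, for $h=2,3$, the formula $C_h$ is built by $\wedge$ and $\vee$, so $\eta C_h$ and $\Eq_h$ together imply $\hat C_h^{\,h}$. All these implications have proofs of polynomial size, and \eqref{eqGoal} follows by cuts.
\end{proof}

\subsection{The Lower Bound}

We use the following theorem on monotone circuits, whose inputs are the possible edges of a graph.

\begin{thm}[Alon and Boppana \cite{AB}]\label{AlonBoppana}
Let $k=\lfloor\sqrt n\rfloor$. A monotone circuit that accepts all the graphs on $n$ vertices with a clique of size $k+1$ and rejects all the $k$-colorable ones has size $2^{\Omega(n^{1/4})}$.
\end{thm}

The next proof follows the method of Buss and Pudl\'ak \cite{BP} and Hrube\v{s} \cite{H09}. We give it in full, since a lower bound does not automatically pass to substitution instances.

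\begin{lem}\label{Lower}
For $X\subseteq\{T,4\}$, every $\IK X$-proof of $\sigma_n\delta$ has size $2^{\Omega(n^{1/4})}$.
\end{lem}
\begin{proof}
Let $\pi$ be such a proof, and put $D_h=\hat B_h\to\hat C_h$, for $h=2,3$. Erase all the modalities in $\pi$. The modal rules become repetitions and the modal axioms become trivial, so we get an $\LJ$-proof of a disjunction of four formulas. The first three are unprovable, as each $\nu_i$ is satisfiable. By the feasible disjunction property of $\LJ$ (\cite{BP}, or Theorem \ref{Main}), the fourth has a proof of size $|\pi|^{O(1)}$. Substitute $\top$ for $x$ and $y$. What is left of $\sigma_n\Triv$ then has a short proof, and we obtain an $\LJ$-proof $P$ of size $|\pi|^{O(1)}$ containing the line
\[
\hat B_1\To D_2\vee D_3.
\]
At a polynomial cost, we may assume that $P$ also contains $A,B\To A\wedge B$ for each subformula $A\wedge B$ of $\hat B_1$, and $A\To A\vee B$ and $B\To A\vee B$ for each subformula $A\vee B$ of $\hat B_1$. Note that if $\Theta\vdash_PA$, then $A$ follows from $\Theta$ in $\mathsf{IPC}$.

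For a graph $g$, viewed as a set of edges, define
\[
\Theta_g=\{\hat p_{ij}\mid ij\notin g\}\cup\{\hat q_{ij}\mid ij\in g\},\qquad \Theta_g^+=\Theta_g\cup\{\hat p_{ij}\mid i\ne j\}.
\]
Let $f(g)=1$ iff $\Theta^+_g\vdash_PD_3$. The function $f$ has a monotone circuit of size $|P|^{O(1)}$. It has a gate for each formula and each round of unit propagation, and the input $ij$ gives the initial value of $\hat q_{ij}$. By Theorem \ref{AlonBoppana}, it remains to show that $f$ separates the two kinds of graphs.

Suppose that $g$ has a $k$-coloring $\chi$. By Lemma \ref{Code}$(i)$, there is a world that forces, among $F_1,\dots,F_N$, exactly the members of $\Theta^+_g$ and the formulas $\hat r_{i\chi(i)}$. It forces $\hat B_3$ and refutes $\hat C_3$. Hence, $f(g)=0$.

Suppose that $g$ has a clique $\{i_1,\dots,i_{k+1}\}$. A world that forces exactly the members of $\Theta_g$ and the formulas $\hat s_{ui_u}$ forces $\hat B_2$ and refutes $\hat C_2$. Hence, $\Theta_g\nvdash_PD_2$. We now use a form of Kleene's slash. By recursion, call a formula $A$ \emph{good} if $\Theta_g\vdash_PA$, $A\ne\bot$, and:
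\begin{itemize}
\item if $A$ is a conjunction, both conjuncts are good;
\item if $A$ is a disjunction, at least one disjunct is good;
\item if $A$ is an implication with a good antecedent, its consequent is good.
\end{itemize}
If all the formulas in the antecedent of a line of $P$ are good, then so is its succedent. This follows by induction on the $\LJ$-proof $P$. In a right rule, the line itself supplies derivability from $\Theta_g$, and the premises supply the clause for the connective. In a left rule, the clause for the principal formula lets us use the induction hypothesis. The axioms, the structural rules and cut are immediate.

By Lemma \ref{Code}$(ii)$, each member of $\Theta_g$ is an implication whose antecedent is not good. Hence, all members of $\Theta_g$ are good. Using the added lines, $\hat B_1$ is good, and therefore so is $D_2\vee D_3$. As $D_2$ is not good, we get $\Theta_g\vdash_PD_3$. Hence, $f(g)=1$.
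\end{proof}

\subsection{The Separation}

\begin{thm}\label{Negative}
Let $X\subseteq\{T,4\}$. The rule $\rho$ is admissible in $\mathsf{IK}X$, but it is not feasibly admissible in $\IK X$. The formulas $\sigma_n\delta$ have proofs of size $n^{O(1)}$ in $\IK X+\rho$, with one application of $\rho$, and they require proofs of size $2^{\Omega(n^{1/4})}$ in $\IK X$. Consequently, each of $\mathsf{IK}$, $\mathsf{IKT}$, $\mathsf{IK4}$ and $\mathsf{IS4}$ has two Frege systems, and two strong sequent calculi, that are exponentially separated.
\end{thm}
\begin{proof}
Combine Lemmas \ref{Admissible}, \ref{Upper} and \ref{Lower}. For the last claim, take the usual system with and without $\rho$. By admissibility, the two have the same theorems.
\end{proof}

\begin{rem}
By \cite{AJ}, these four calculi feasibly admit all Visser's rules. Therefore, in contrast to the case of $\mathsf{IPC}$, the feasibility of Visser's rules in an intuitionistic modal calculus does not settle the equivalence problem for its logic.
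\end{rem}

\section{Conclusion and Future Work}

We showed that in $\mathsf{K}$, $\mathsf{CK}$, $\mathsf{CS4}$ and the other logics of Definition \ref{Calculi}, admissible rules shorten proofs at most polynomially. Thus, over a fixed language, each of these logics has just one strong schematic calculus up to p-equivalence. The argument needs neither a basis for the admissible rules nor a way to recognize them. We also showed that in $\mathsf{IK}$ and its extensions by $T$ and $4$, one application of one admissible rule can give an exponential gain.

Several cases remain open. Our method needs a rich supply of stable formulas, which logics such as $\mathsf{KT}$ and $\mathsf{KB}$ lack, and we do not know whether all their Frege systems are p-equivalent. Our treatment of $(4_b)$ uses $(T_b)$, so it does not cover $\mathsf{CK}4$ over the full language. Finally, now that the usual calculus for $\mathsf{IK}$ is known not to be optimal, it is natural to ask whether any schematic calculus for $\mathsf{IK}$ p-simulates all the others.

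\end{document}
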